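\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\G}{\mathbf{G}}

\title{Irrelevant vertices on surfaces\\ in optimal time and with optimal treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
For many graph problems, a vertex may be deleted if it is surrounded by $c$ nested cycles that are crossed by $c$ disjoint paths and enclose no terminal. Golovach, Kolliopoulos, Stamoulis, and Thilikos showed that, on a graph of Euler genus $g$ with $b\ge1$ terminals, such deletions reduce the treewidth to $O(c\,(g+1)^{5/2}(b+1)^{3/2})$ in time $f(c)\cdot n$, where $f$ comes from Courcelle's theorem.

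We determine the optimal form of this theorem. Given an embedded graph with $n$ vertices and $m$ edges, our algorithm reduces the treewidth to $O(c\sqrt{(g+1)(g+b)})$ in time $O(n+m)$. The running time does not depend on $c$, $g$, or $b$. We prove that the treewidth bound is tight up to a constant factor for all $c\ge3$, $g\ge0$, and $b\ge1$. As a by-product, one can distinguish planar graphs of treewidth less than $k$ from those of treewidth more than $\alpha k$, for a constant $\alpha$, in time $O(n)$ independently of $k$.
\end{abstract}

\section{Introduction}

The \emph{irrelevant vertex technique} of Robertson and Seymour~\cite{RS95} solves a graph problem by deleting vertices that do not affect the answer, until the treewidth is small enough for dynamic programming. On a surface, the usual reason for irrelevance is a \emph{railed nest}: a family of nested cycles around the vertex, crossed by disjoint paths, in a disk that contains none of the terminals (or \emph{roots}) of the instance.

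Golovach, Kolliopoulos, Stamoulis, and Thilikos~\cite{GKST} say that a problem has the \emph{insulation property} with constant $c$ if a nest with $c$ cycles and $c$ paths always makes the vertices inside it irrelevant. Their examples include rooted and induced minor containment and deletion to minor-closed classes. Their main theorem treats all such problems at once. For a graph of Euler genus $g$ with $b$ roots, it finds in time $f(c)\cdot n$ a set of vertices whose deletion preserves the answer and leaves treewidth
\[O\big(c\,(g+1)^{5/2}(b+1)^{3/2}\big).\]

\paragraph{The cost of the parameters.}
The function $f$ arises from Courcelle's theorem, which is used to compute flows between many pairs of cycles. In \cite[Section~9]{GKST} the authors raise the question of improving this dependence and state, without proof, that $f(c)=2^{O(c\log c)}$ is attainable. The treewidth bound matters as much, because the dynamic programming that follows is typically exponential in it.

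\paragraph{Our results.}
We settle both quantities. Theorem~\ref{thm:main} reduces the treewidth to
\[O\big(c\sqrt{(g+1)(g+b)}\big)\qquad\text{in time}\qquad O(n+m),\]
where both hidden constants are absolute and the embedding is part of the input. Theorem~\ref{thm:lower} shows that no reduction valid for all problems with insulation constant $c$ can do better by more than a constant factor, whatever its running time. For planar graphs the bound improves from $O(c\,b^{3/2})$ to $\Theta(c\sqrt b)$. For a bounded number of roots it improves from $O(c\,(g+1)^{5/2})$ to $\Theta(c\,(g+1))$.

\paragraph{Our technique.}
The algorithm computes no flows. A region fails to be surrounded by a nest only if a short cycle cuts it off, and a short cycle has small diameter. We therefore cover the graph by eight partitions into clusters of small weak diameter, and ask only whether a single cluster cuts the region off. After contracting the clusters, this is a biconnectivity test. The treewidth bound comes from a cut graph that crosses most breadth-first bands only a few times, in place of a cut graph made of shortest paths.

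\paragraph{Related work.}
Linear-time removal of irrelevant vertices goes back to Reed, Robertson, Schrijver, and Seymour~\cite{RRSS}. For $k$-\textsc{Disjoint Paths} on surfaces, Cho, Oh, and Wiederrecht~\cite{COW} recently reduced the treewidth to $2^{O(k+g)}$ in time $2^{O(k+g)}n$. Combined with Mazoit's single-exponential insulation bound~\cite{Maz}, our algorithm reaches treewidth $2^{O(k+g)}$ in time $O(n+m)$. On general graphs, Korhonen, Pilipczuk, and Stamoulis~\cite{KPS} solve rooted minor containment in almost-linear time.

Already for planar graphs with one root, the task includes approximating treewidth. Given $k$, the algorithms of Kammer and Tholey~\cite{KT} and of Gu and Xu~\cite{GX} find a decomposition of width $O(k)$ or a large grid or cylinder minor, in time $O(nk^2)$ and $\min\{O(n\log^3n),O(nk^2)\}$ respectively. Corollary~\ref{cor:gap} solves the decision version in time $O(n)$, but does not construct the decomposition.

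Several ingredients are borrowed. Cutting the surface open and processing breadth-first slices is the scheme of~\cite{GKST}. Separating the deep components of a layering by short cycles is the approach of Gu and Tamaki~\cite{GT}, continued in~\cite{KT,GX}. The clusters are those of Klein, Plotkin, and Rao~\cite{KPR}, with fixed offsets as in~\cite{KL}. We use tree--cotree decompositions as in~\cite{Epp00,Epp03,DMW}. The averaging over layers in Section~\ref{sec:tw} and the construction in Section~\ref{sec:lower} are modeled on the upper and lower bounds for separators of genus-$g$ graphs~\cite{GHT}.

\section{Formal presentation of the result}

\subsection{Basic concepts on graphs}

Input graphs have no loops but may have parallel edges. A \emph{$b$-rooted graph} $\G$ is a graph $G$ with $b$ distinct labeled vertices, its \emph{roots}. Following~\cite{GKST}, we assume $b\ge1$, choosing a root arbitrarily if there is none. A vertex set is \emph{connected} if it induces a connected graph, and we identify components with their vertex sets. A set $S$ \emph{separates} $A$ from $B$ if every path from $A$ to $B$ meets $S$. In a forest of rooted trees, the \emph{root path} of a vertex joins it to the root of its tree.

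\paragraph{Embeddings.}
The \emph{faces} of a graph $H$ embedded in a surface $\Sigma$ are the components of $\Sigma\setminus H$. We say that $H$ \emph{splits} two connected subsets of $\Sigma\setminus H$ if they lie in different faces. We use two standard facts~\cite{MT}. A nonempty graph with $v$ vertices, $e$ edges, and $f$ faces in a surface of Euler genus $\gamma$ satisfies $v-e+f\ge2-\gamma$. On the sphere, a graph that splits two points contains a cycle that splits them.

The input graph comes with a cellular embedding, given by a signed rotation system. If it is not supplied, one can be computed in time $O(n+m)$ for planar graphs, and in linear time for every fixed $g$~\cite{Moh}. Running times refer to the word RAM.

\paragraph{Treewidth.}
A \emph{bramble} is a family of nonempty connected sets, any two of which have connected union. Its \emph{order} is the least size of a set meeting all its members.

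\begin{proposition}[Seymour and Thomas \cite{ST}]\label{prop:bramble}
The maximum order of a bramble of $G$ is $\tw(G)+1$. For every bramble and every tree decomposition, some bag meets all members of the bramble.
\end{proposition}

\paragraph{Railed nests.}
A \emph{$c$-railed nest} of an embedded rooted graph consists of disjoint cycles $C_1,\dots,C_c$ and disjoint paths $P_1,\dots,P_c$ such that:
\begin{itemize}
\item each $C_i$ bounds an open disk $\Delta_i$ that contains $C_1,\dots,C_{i-1}$;
\item each $C_i\cap P_j$ is a path, possibly a single vertex;
\item $\Delta_c$ contains no root, and $\Delta_1$ contains a vertex.
\end{itemize}
The disk $\Delta_1$ is the \emph{interior} of the nest. For $c'\le c$, a $c$-railed nest contains a $c'$-railed nest with the same interior.

\subsection{Formal description of our result}

A \emph{problem} $\Pi$ is a class of rooted graphs. Two rooted graphs are \emph{$\Pi$-equivalent} if both or neither belong to $\Pi$. The problem has the \emph{insulation property with constant $c$} if $\G$ and $\G-v$ are $\Pi$-equivalent whenever $v$ is in the interior of a $c$-railed nest in some embedding of $\G$.

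\begin{theorem}\label{thm:main}
There is an algorithm that, given an integer $c\ge1$ and a connected $b$-rooted graph $\G$ with $n$ vertices and $m$ edges, cellularly embedded in a surface of Euler genus $g$, outputs in time $O(n+m)$ a set $I$ of non-root vertices such that
\begin{enumerate}
\item[(i)] $\tw(G-I)=O\big(c\sqrt{(g+1)(g+b)}\big)$, and
\item[(ii)] every vertex of $I$ is in the interior of a $c$-railed nest of $\G$ that has no vertex in $I$.
\end{enumerate}
In particular, $\G$ and $\G-I$ are $\Pi$-equivalent for every problem $\Pi$ that has the insulation property with constant at most $c$. All hidden constants are absolute.
\end{theorem}

The running time, the bound (i), and the equivalence also hold for disconnected graphs, given an embedding of each component; see Subsection~\ref{sec:wrap}.

\begin{theorem}\label{thm:lower}
There is an $\varepsilon>0$ such that, for all $c\ge3$, $g\ge0$, and $b\ge1$, some connected $b$-rooted graph $\G$ of Euler genus at most $g$ has the following properties:
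\begin{enumerate}
\item[(i)] $\tw(G)+1\ge\varepsilon c\sqrt{(g+1)(g+b)}$;
\item[(ii)] there is a problem $\Pi$ with insulation constant $c$ such that every rooted graph $\Pi$-equivalent to $\G$ is isomorphic to $\G$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} shows in particular that treewidth above a constant times $c\sqrt{(g+1)(g+b)}$ forces a $c$-railed nest. The threshold used in~\cite{GKST} has order $c\,(g+1)\sqrt{b+1}$. It also has the following consequence.

\begin{corollary}\label{cor:gap}
There are a constant $\alpha$ and an algorithm that, given a simple planar graph $G$ on $n$ vertices and an integer $k\ge1$, correctly reports in time $O(n)$ either that $\tw(G)\ge k$ or that $\tw(G)\le\alpha k$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to each component, with one root and $c=k+1$. If nothing is deleted, then $\tw(G)=O(k)$. Otherwise there is a $c$-railed nest. The sets $V(C_i\cup P_j)$ form a bramble of order at least $c$, so $\tw(G)\ge k$.
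\end{proof}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

We work in a triangulation $T$ of the surface that contains $G$, and use two breadth-first layerings of it. The \emph{level} of a vertex is its distance from one root. Levels are used in Section~\ref{sec:cut} to build a subgraph $K$ that contains all roots and whose complement is a disk. The \emph{depth} of a vertex is its distance from $K$.

The components of the vertices of depth at least $8ci$ are called \emph{cells}. In Section~\ref{sec:algo} we classify the cells with $i\ge2$ in linear time. A \emph{loose} cell is surrounded by a nest and is deleted. A \emph{tight} cell is cut off by $O(c)$ vertices.

In Section~\ref{sec:tw} we bound the order of a bramble of the remaining graph. If the bramble lives behind the separator of a tight cell, its order is $O(c)$ by planarity. Otherwise each of these cells can be traversed at cost $O(c)$, so every band of levels that $K$ crosses rarely contains a cheap separator. Two nearby bands of this kind confine the bramble to few levels, which bounds its order.

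\section{Separators and clusters in embedded graphs}

Until the end of Section~\ref{sec:tw} we fix an input of Theorem~\ref{thm:main}, embedded in $\Sigma$. We may assume that $c\ge2$ and that $G$ has an edge.

\subsection{The triangulation}

Place a new vertex, the \emph{center}, in each face of $G$, and join it to every corner of that face by a \emph{radial edge}. The resulting graph $T$ has size $O(n+m)$. Each of its faces is a triangle with one edge of $G$ and two radial edges.

\begin{observation}\label{obs:split}
A set $S\subseteq V(T)$ separates two vertices $x,y\notin S$ if and only if $T[S]$ splits them.
\end{observation}

\begin{proof}
A path in $T-S$ is a curve avoiding $T[S]$. Conversely, a curve from $x$ to $y$ avoiding $T[S]$ can be perturbed to pass from triangle to triangle across edges. Each crossed edge has an end outside $S$. Two vertices of a triangle are equal or adjacent, so these ends give a walk from $x$ to $y$ in $T-S$.
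\end{proof}

Fix a root $u$. The \emph{level} $\ell(x)$ is the distance from $u$ to $x$ in $T$. We write $\{\ell\ge k\}$ for the subgraph of $T$ induced by the vertices of level at least $k$, and similarly for other conditions. A \emph{ring of level $k$} is a component of $\{\ell=k\}$.

\begin{lemma}\label{lem:rings}
Any $q$ components of $\{\ell\ge k\}$ together contain at most $q+g$ rings of level $k$.
\end{lemma}

\begin{proof}
This is clear for $k=0$, so let $k\ge1$. Let $Q$ be the simple graph obtained from $T$ by contracting $\{\ell<k\}$, each ring of level $k$, and each component of $\{\ell>k\}$. The contracted sets are connected, so contraction maps the binary cycle space of $T$ linearly onto that of $Q$. The graph $Q$ is bipartite, with the rings on one side, so every triangle maps to zero. By Euler's formula, the cycle space of $T$ modulo the face boundaries has dimension $g$. Hence $Q$ has cycle rank at most $g$.

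Every ring is adjacent in $Q$ to the image of $\{\ell<k\}$. A component of $\{\ell\ge k\}$ with $\rho$ rings therefore contributes at least $\rho-1\ge0$ to the cycle rank, and these contributions add up.
\end{proof}

\subsection{Separators made of root paths}

\begin{lemma}\label{lem:short}
Let $H$ be embedded in a surface of Euler genus $\gamma$, and let $F$ be a spanning forest of $H$ with $p$ rooted trees. Suppose that $H$ splits a point $x$ from each of the points $y_1,\dots,y_q$, where $q\ge1$. Then so does a subgraph of $H$ whose vertex set is the union of at most $2(p+q+\gamma-1)$ root paths of $F$.
\end{lemma}

\begin{proof}
Choose a minimal set $E'\subseteq E(H)\setminus E(F)$ such that $F+E'$ splits $x$ from every $y_j$. By minimality, each edge of $E'$ has the face of $x$ on one side and the face of some $y_j$ on the other. A forest has only one face, so every face of $F+E'$ is incident with an edge of $E'$. Thus there are at most $q+1$ faces, and $p-|E'|+q+1\ge2-\gamma$.

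Keep only $E'$ and the root paths of the ends of its edges. This amounts to repeatedly deleting vertices of degree at most one, which merges no faces.
\end{proof}

The next lemma is a form of a known tree--cotree argument~\cite{Epp00,DMW}. We include the proof because we need it for a prescribed spanning tree.

\begin{lemma}\label{lem:bag}
Let $H$ be a connected graph of Euler genus at most $\gamma$ with a rooted spanning tree $F$. For every bramble of $H$, the union of some at most $2\gamma+3$ root paths of $F$ meets all its members.
\end{lemma}

\begin{proof}
We may assume that $H$ is simple and has at least three vertices. Embed it cellularly with Euler genus at most $\gamma$. Add edges, allowing loops and parallel edges, until all faces are triangles. Take a spanning tree $F^*$ of the dual that crosses no edge of $F$. At most $\gamma$ edges are neither in $F$ nor crossed by $F^*$; call them \emph{leftover}. Let the bag of a triangle be the union of the root paths of its corners and of the ends of all leftover edges.

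Every edge lies in a bag. Consider a vertex $x$ that is not in all bags, and the subtree $F_x$ of $F$ rooted at $x$. No leftover edge is incident with $F_x$, and $x$ is in the bags of exactly the triangles incident with $F_x$. Walking around $F_x$, from one side of the parent edge of $x$ to the other, visits exactly these triangles and follows $F^*$. So the bags form a tree decomposition indexed by $F^*$, and Proposition~\ref{prop:bramble} applies.
\end{proof}

\subsection{Clusters}

We use the planar case of the theorem of Klein, Plotkin, and Rao.

\begin{proposition}[\cite{KPR}]\label{prop:kpr}
There is an integer $\kappa$ with the following property. Let $H_0$ be a connected planar graph and $\delta\ge1$ an integer. For $j=1,2,3$, let $H_j$ be a component of the subgraph induced by at most $\delta$ consecutive layers of a breadth-first search of $H_{j-1}$. Then any two vertices of $H_3$ are at distance at most $\kappa\delta$ in $H_0$.
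\end{proposition}

\begin{lemma}\label{lem:clusters}
Given a planar graph $H$, one can compute in linear time eight partitions of $V(H)$ into connected sets, called \emph{clusters}, such that
\begin{enumerate}
\item[(a)] any two vertices of a cluster are at distance at most $2\kappa c$ in $H$, and
\item[(b)] every cycle of length at most $2c-2$ lies in one cluster of one of the partitions.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $(\sigma_1,\sigma_2,\sigma_3)\in\{0,c\}^3$, start from the components of $H$ and perform three rounds. In round $j$, run a breadth-first search in each current part, group its layers into the intervals $[\sigma_j+2ct,\sigma_j+2c(t+1))$ with $t\in\mathbb Z$, and replace the part by the components of these groups. Proposition~\ref{prop:kpr} gives (a). A cycle of length at most $2c-2$ inside a current part occupies at most $c$ consecutive layers, so one of the two values of $\sigma_j$ keeps it in one part. This gives (b).
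\end{proof}

From now on,
\[w:=8c,\qquad L:=4w,\qquad s:=4\kappa c+2.\]

\section{From the surface to a disk}\label{sec:cut}

We first define a spanning tree $F$ of $T$ rooted at $u$. In each ring whose level is divisible by $L$, choose a vertex, its \emph{leader}, and put into $F$ a spanning tree of the ring rooted at the leader. Every leader other than $u$, and every vertex whose level is not divisible by $L$, receives as its parent a neighbor whose level is smaller by one.

Take a spanning tree $F^*$ of the dual of $T$ that crosses no edge of $F$. Let $E_0$ be the set of edges that are neither in $F$ nor crossed by $F^*$. By Euler's formula $|E_0|=g$. Let $N$ consist of the roots of $\G$ and the ends of the edges in $E_0$, so that $|N|\le b+2g$. The \emph{cut graph} $K$ is the union of $E_0$ and the root paths in $F$ of the vertices of $N$.

The complement of $F+E_0$ consists of triangles glued along the tree $F^*$, and so is an open disk. The graph $K$ arises from $F+E_0$ by repeatedly deleting vertices of degree one. Hence $\Omega:=\Sigma\setminus K$ is an open disk too, and it contains no root. Collapsing $K$ to a point turns $\Sigma$ into a sphere $\Sigma/K$, in which $T/K$ is embedded. The \emph{inside} of a cycle drawn in $\Omega$ is the open disk that it bounds in $\Omega$.

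For $i\ge0$, the $i$-th \emph{band} is $B_i:=\{x: iL<\ell(x)<(i+1)L\}$.

\begin{lemma}\label{lem:cross}
There are integers $e_0,e_1,\ldots\ge0$ with $\sum_ie_i<b+2g$ such that the following holds. If $U$ is the union of $q$ components of $\{\ell\ge iL\}$, then $V(K)\cap U\cap B_i$ induces in $F$ a forest of at most $q+g+e_i$ rooted trees, whose root paths have fewer than $L$ vertices.
\end{lemma}

\begin{proof}
Call a ring of level $iL$ \emph{active} if it meets $K$, and let $a_i$ be the number of such rings. The leader of an active ring is in $K$. Let $n_i$ be the number of vertices of $N$ with level in $[iL,(i+1)L)$. These vertices and the leaders of the active rings of level $(i+1)L$ are the \emph{starts} of band $i$.

From each start, follow $F$ until level $iL$ is reached. This path has at most one vertex at each level and ends in an active ring. Every vertex of $K$ is on the root path of a vertex of $N$. Hence these paths cover $V(K)\cap B_i$, and every active ring of level $iL$ receives at least one of them. Therefore $e_i:=n_i+a_{i+1}-a_i$ is nonnegative, and any $k$ rings of level $iL$ receive at most $k+e_i$ paths. The sum telescopes to $\sum_ie_i=|N|-a_0=|N|-1$.

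A path that meets $U$ lies in $U$. By Lemma~\ref{lem:rings}, at most $q+g+e_i$ paths do so. Their parts in $B_i$ form the required forest, with all its roots at level $iL+1$.
\end{proof}

\section{Finding the irrelevant vertices in linear time}\label{sec:algo}

\subsection{Cells and the algorithm}

The \emph{depth} $d(x)$ is the distance in $T$ from $x$ to $V(K)$. For each vertex of positive depth, fix a neighbor whose depth is smaller by one. Following these choices from $x$ to $K$ gives the \emph{descending path} of $x$.

A \emph{cell of rank $i\ge1$} is a component $X$ of $\{d\ge iw\}$. Its \emph{children} are the cells of rank $i+1$ that it contains, and its \emph{shell} is
\[\sh(X):=\{x\in X: d(x)<(i+1)w\}.\]
The descending path of a vertex outside $X$ avoids $X$. Thus $V(T)\setminus X$ is connected and contains $V(K)$.

The graph $T[\sh(X)]$ is drawn in $\Omega$, so it is planar. Fix eight partitions of it as in Lemma~\ref{lem:clusters}. A child $Y$ of $X$ is \emph{tight} if a single cluster of one of these partitions separates $Y$ from $V(K)$ in $T$. Otherwise $Y$ is \emph{loose}. Cells of rank one are neither tight nor loose.

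\medskip\noindent Algorithm \textbf{trim}$(\G,c)$
\begin{enumerate}
\item Construct $T$ and $K$.
\item Compute the depths, the shells, and the children of every cell.
\item Compute the eight partitions of every shell.
\item Determine which cells are loose.
\item Output the set $I$ of all vertices of $G$ that belong to a loose cell.
\end{enumerate}

\begin{lemma}\label{lem:time}
The algorithm \textbf{trim} runs in time $O(n+m)$.
\end{lemma}

\begin{proof}
Step 1 consists of a constant number of graph searches. For Step 2, compute the depths by breadth-first search and process the ranks in decreasing order. The cells of rank $i$ are the components of the graph formed by the vertices with depth in $[iw,(i+1)w)$ and the contracted cells of rank $i+1$. Each edge is examined a constant number of times. Step 3 is linear by Lemma~\ref{lem:clusters}, as the shells are disjoint.

For Step 4, fix a cell $X$ and one partition of its shell. Contract each cluster and each child of $X$, and contract $V(T)\setminus X$ to a vertex $o$. The resulting graph $\Gamma$ can be built from the edges incident with $\sh(X)$ alone. All contracted sets are connected, so a cluster separates a child $Y$ from $V(K)$ in $T$ exactly when it separates $Y$ from $o$ in $\Gamma$. No other child separates $Y$ from $o$, because of the descending paths. Hence no cluster separates $Y$ from $o$ if and only if $Y$ and $o$ lie in a common block of $\Gamma$. The blocks are found in linear time~\cite{HT}. Each edge is incident with at most two shells, so Step 4 is linear in total.

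Step 5 is one pass over the cells in order of increasing rank.
\end{proof}

\subsection{Tight cells have small separators}

\begin{lemma}\label{lem:tight}
If $Y$ is a tight child of $X$, then some set of at most $s$ vertices separates $Y$ from $V(T)\setminus X$.
\end{lemma}

\begin{proof}
Let $Q$ be a cluster separating $Y$ from $V(K)$. Let $B$ be the ball of radius $2\kappa c$ in $T[\sh(X)]$ around a vertex of $Q$. Then $Q\subseteq B$, so $T[B]$ splits $Y$ from $K$ by Observation~\ref{obs:split}. Apply Lemma~\ref{lem:short} in the sphere $\Sigma/K$, with a breadth-first tree of $T[B]$ and $p=q=1$. We obtain two root paths, with at most $s$ vertices in total, that separate $Y$ from $V(K)$. They avoid the connected set $V(T)\setminus X\supseteq V(K)$, so they separate $Y$ from all of it.
\end{proof}

\subsection{Loose cells have railed nests}

A \emph{$C$--$C'$ path} meets $C$ only in its first vertex and $C'$ only in its last. We need a standard rerouting fact, also used in~\cite{GKST}, and prove it for completeness.

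\begin{lemma}\label{lem:ortho}
Let $C_1,\dots,C_c$ be disjoint cycles in the plane, each inside the next, and let $P_1,\dots,P_c$ be disjoint $C_1$--$C_c$ paths. Their union contains a system of the same kind, with the same $C_1$ and $C_c$, in which every path meets every cycle in a path.
\end{lemma}

\begin{proof}
Choose the system so that its union has as few edges as possible. A \emph{link} is a nontrivial subpath of some $P_j$ whose ends are on cycles and whose edges and inner vertices are not. The ends of a link lie on the same cycle or on consecutive cycles.

Suppose that both ends are on $C_i$. Then $1<i<c$. The link and one of the two arcs of $C_i$ between its ends form a cycle that can replace $C_i$. The other arc has an edge on none of the paths, since otherwise $P_j$ would contain a cycle. This contradicts minimality.

Say that a path has a \emph{peak at $i+1$} if two successive links of it go from $C_i$ to $C_{i+1}$ and back to $C_i$. Suppose that some $P_j$ has a peak at $i+1$, with $i$ as small as possible. Then $i\ge2$. Let $Q$ be the subpath formed by the two links and the part of $P_j$ between them. Together with an arc $A$ of $C_i$, it bounds a closed disk $D$ between $C_i$ and $C_{i+1}$ with $D\cap C_{i+1}\subseteq Q$.

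If no other path meets $A$, we can reroute $P_j$ within $P_j\cup A$ to avoid the two links, contradicting minimality. So another path $P'$ meets the interior of $A$. Consider a component of $P'\cap A$. The path $P'$ enters and leaves it by links. Neither link reaches $C_{i+1}$, since it would be confined to $D\setminus Q$. Thus $P'$ has a peak at $i$, a contradiction.

So there are no peaks, and every path visits each cycle once, in order.
\end{proof}

\begin{lemma}\label{lem:loose}
Let $Y$ be a loose child of $X$ that contains a vertex of $G$. Then $\G$ has a $c$-railed nest whose vertices are in $\sh(X)$ and whose interior contains $Y$.
\end{lemma}

\begin{proof}
Let $X$ have rank $i$ and put $a:=iw$, so the depths in $\sh(X)$ range over $[a,a+8c)$. For $a\le k\le a+w$, let $X_k$ be the component of $\{d\ge k\}$ that contains $Y$.

\medskip\noindent\emph{The cycles.}
For $a\le k\le a+w-2$, let $D$ be the union of the closed faces of $G$ whose centers lie in $X_{k+1}$. The vertices of $Y$ are interior to $D$, and the vertices of $K$ are outside $D$. The frontier of $D$ consists of the edges of $G$ that have exactly one side in $D$. An end $v$ of such an edge is adjacent to a center in $X_{k+1}$ and to a center outside $X_{k+1}$. Hence $v\in X_k$ and $d(v)\in\{k,k+1\}$. The frontier splits $Y$ from $K$, so it contains a cycle of $G$ with $Y$ inside.

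For $j=1,\dots,c$, let $C_j$ be this cycle for $k=a+5c-2j$. These cycles are disjoint, and their depths lie in $[a+3c,a+5c-1]$. For $j<c$, the connected set $X_{a+5c-2j}$ contains $Y$ and $C_j$ and avoids $C_{j+1}$. So $C_j$ is inside $C_{j+1}$.

\medskip\noindent\emph{The paths.}
Let $R$ be the closed annulus between $C_1$ and $C_c$. Let $G_0$ be the subgraph of $G$ that is drawn in $R$ and induced there by $\sh(X)$. Suppose that $G_0$ has no $c$ disjoint $C_1$--$C_c$ paths. By Menger's theorem, a set $S\subseteq V(G_0)$ with $|S|<c$ meets all such paths. Add to $S$ all vertices of $G$ in $R$ that are not in $\sh(X)$, obtaining $S'$. Every walk in $G$ that meets both $C_1$ and $C_c$ meets $S'$.

Let $H$ be the subgraph of $T$ formed by the radial edges incident with $S'$. The descending path of a vertex in $R$ meets $C_c$, so such a vertex has depth at least $a+3c$. In particular $H$ is drawn in $\Omega$.

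Let $P$ be the descending path from a vertex $y\in Y$ of depth $a+w$ to a vertex $x$ of $K$. The vertices of $P$ of depth greater than $a+5c$, and all their neighbors, are inside $C_1$, because they are joined to $y$ by paths avoiding $C_1$. Likewise, the vertices of $P$ of depth less than $a+3c-1$, and all their neighbors, are strictly outside $C_c$. Every vertex of $H$ is in $R$ or has a neighbor in $R$. Therefore
\begin{equation}\label{eq:depth}
a+3c-1\le d(z)\le a+5c\qquad\text{for all } z\in V(P)\cap V(H).
\end{equation}

We claim that $H$ splits $y$ from $x$. Otherwise there is a sequence of triangles, from one incident with $y$ to one incident with $x$, in which consecutive triangles share an edge not in $H$. Consider the edge of $G$ in each triangle. Two consecutive such edges are equal, or they share the end in $G$ of a radial edge not in $H$, and this end is not in $S'$. The first edge is inside $C_1$ and the last is strictly outside $C_c$. We obtain a walk in $G-S'$ that meets both $C_1$ and $C_c$, which is impossible. This proves the claim.

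Working in the sphere $\Sigma/K$, we find a cycle $Z\subseteq H$ that splits $y$ from $x$. It meets $P$ in some vertex $z$. By \eqref{eq:depth}, all vertices within distance $2c$ of $z$ have depth in $[a+c-1,a+7c]$ and belong to $\sh(X)$. The cycle $Z$ alternates between centers and vertices of $S'$. If it had length at least $2c$, then $2c$ consecutive vertices of it, starting at $z$, would include $c$ vertices of $S'\cap\sh(X)=S$. So $Z$ has length at most $2c-2$ and lies in $\sh(X)$.

By Lemma~\ref{lem:clusters}(b), some cluster contains $V(Z)$. This cluster separates $Y$ from $V(K)$, although $Y$ is loose. This contradiction shows that the $c$ paths exist.

Now apply Lemma~\ref{lem:ortho} in $\Omega$. The result is a $c$-railed nest, since $\Omega$ contains no root and $Y$ is inside $C_1$.
\end{proof}

\section{Bounding the treewidth}\label{sec:tw}

Let $\theta:=\tw(G-I)+1$, and let $\mathcal B$ be a bramble of $G-I$ of order $\theta$. It is also a bramble of $T$, with the same order. For $A\subseteq V(T)$, let $\mu(A)$ be the least size of a set that meets all those members of $\mathcal B$ which meet $A$.

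The function $\mu$ is monotone and subadditive, and $\mu(A)\le|A|$. If $A$ meets every member of $\mathcal B$, then $\mu(A)=\theta$. If $A$ is a loose cell, then $\mu(A)=0$. Moreover,
\begin{equation}\label{eq:sep}
\text{if $S$ separates $A$ from $B$ in $T$, then }\min\{\mu(A),\mu(B)\}\le\mu(S).
\end{equation}
Indeed, a member meeting $A$ and a member meeting $B$ have connected union, so one of them meets $S$. Hence either all members meeting $A$ meet $S$, or all members meeting $B$ do.

Contracting connected sets maps $\mathcal B$ to a bramble. This lets us apply Lemma~\ref{lem:bag} to contractions of $T$.

\subsection{Brambles inside a cell}

\begin{lemma}\label{lem:heavy}
If $\mu(Y)>s$ for some cell $Y$ of rank at least two, then $\theta\le4s+6w$.
\end{lemma}

\begin{proof}
Choose such a $Y$ of maximum rank, say $i+1$, and let it be a child of $X$. Since $\mu(Y)>0$, the cell $Y$ is tight. Lemma~\ref{lem:tight} and \eqref{eq:sep} give $\mu(V(T)\setminus X)\le s$.

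Contract $V(T)\setminus X$ to a vertex $o$, and contract each cell of rank $i+2$ in $X$. The result is a minor of $T/K$, hence planar. Descending paths give it a spanning tree rooted at $o$ in which the contracted cells are leaves. Besides $o$, a root path contains at most $2w$ uncontracted vertices and at most one contracted cell. That cell has $\mu$-value at most $s$, by the choice of $Y$. Lemma~\ref{lem:bag} now gives $\theta\le s+3(2w+s)$.
\end{proof}

\subsection{Cheap separators in bands}

Let $A_i:=\{x:\ell(x)\le iL\}$. An \emph{$i$-tail} is a component of $\{\ell\ge(i+1)L\}$.

\begin{lemma}\label{lem:band}
Suppose that $\mu(Y)\le s$ for every cell $Y$ of rank two. For any $i$-tails $Y_1,\dots,Y_q$, there is a set $S$ that separates $A_i$ from $Y_1\cup\dots\cup Y_q$ and satisfies
\[\mu(S)\le2(3q+3g+e_i)(s+6w).\]
\end{lemma}

\begin{proof}
We may assume $q\ge1$. Let $h:=iL+2w$ be the middle level of $B_i$. Let $M$ be the set of vertices of level $h$ in those components of $\{\ell\ge h\}$ that contain some $Y_j$. Then $M$ separates $A_i$ from every $Y_j$. By Lemma~\ref{lem:rings}, $T[M]$ has at most $q+g$ components. Let $U$ be the union of the components of $\{\ell\ge iL\}$ that contain some $Y_j$, and note that $M\subseteq U$.

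We build a rooted forest in $T[B_i]$ that contains $M$, in three steps.
\begin{enumerate}
\item Start with the forest on $V(K)\cap U\cap B_i$ from Lemma~\ref{lem:cross}. It has at most $q+g+e_i$ trees.
\item Add the descending path of each $x\in M$ with $d(x)<2w$. Such a path has fewer than $2w$ edges, so it stays in $B_i\cap U$ and ends in the forest of the first step. Descending paths that meet coincide from then on, so we still have a forest, with no new trees.
\item The remaining vertices of $M$ have depth at least $2w$. Add a spanning tree of each component of the graph they induce. If this component has a neighbor in $M$, that neighbor was treated in the second step, and we attach the tree to it by one edge. Otherwise the component is a whole component of $T[M]$, and it becomes a new rooted tree.
\end{enumerate}
The forest has $p\le2(q+g)+e_i$ trees. Each component from the third step lies in a single cell of rank two. So a root path consists of a subset of one such cell and at most $2w+L=6w$ further vertices. Its $\mu$-value is at most $s+6w$.

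Let $W$ be the vertex set of the forest. It contains $M$ and is disjoint from the connected sets $A_i,Y_1,\dots,Y_q$. By Observation~\ref{obs:split}, $T[W]$ splits $A_i$ from every $Y_j$. Lemma~\ref{lem:short} gives at most $2(p+q+g)\le2(3q+3g+e_i)$ root paths whose union $S$ still separates $A_i$ from every $Y_j$.
\end{proof}

\begin{lemma}\label{lem:tw}
We have $\theta=O\big(c\sqrt{(g+1)(g+b)}\big)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:heavy}, we may assume the hypothesis of Lemma~\ref{lem:band}. Put
\[t:=\left\lceil\sqrt{\frac{g+b}{g+1}}\,\right\rceil,\qquad
\Lambda:=2\Big(9g+9+\frac{b+2g}{t}\Big)(s+6w).\]
Call an index $i$ \emph{good} if $e_i\le(b+2g)/t$. By Lemma~\ref{lem:cross}, among any $t$ consecutive indices one is good. We show that
\begin{equation}\label{eq:final}
\theta\le2\Lambda+(2g+3)(t+1)L.
\end{equation}

Assume $\theta>\Lambda$. Since $A_i=V(T)$ for large $i$, there is a least good index $i$ with $\mu(A_i)>\Lambda$. We have $i\ge1$, because $A_0=\{u\}$. Let $j$ be the largest good index smaller than $i$, or $j=0$ if there is none. Then $i-j\le t$ and $\mu(A_j)\le\Lambda$. By Lemma~\ref{lem:band} and \eqref{eq:sep}, every union of at most $2g+3$ of the $i$-tails also has $\mu$-value at most $\Lambda$.

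Contract $A_j$ to a vertex $o$, and contract each $i$-tail. The result has Euler genus at most $g$. Edges that decrease the level give it a spanning tree rooted at $o$ in which the tails are leaves. Each root path has at most $(t+1)L$ uncontracted vertices. By Lemma~\ref{lem:bag}, all members of $\mathcal B$ are met by the union of $A_j$, at most $2g+3$ tails, and at most $(2g+3)(t+1)L$ further vertices. This proves \eqref{eq:final}.

Finally, $s$, $w$, and $L$ are $O(c)$. Since $b\ge1$, both $(g+1)t$ and $(b+2g)/t$ are at most $2\sqrt{(g+1)(g+b)}$.
\end{proof}

\subsection{Wrap-up: proof of Theorem~\ref{thm:main}}\label{sec:wrap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be the output of \textbf{trim}. It contains no root, since the roots have depth zero. Lemma~\ref{lem:time} gives the running time and Lemma~\ref{lem:tw} gives (i).

For (ii), let $v\in I$. Let $Y$ be the loose cell of least rank that contains $v$, and let it be a child of $X$. Lemma~\ref{lem:loose} gives a nest in $\sh(X)$ with $v$ in its interior. A loose cell meeting $\sh(X)$ would contain $X$, contrary to the choice of $Y$. So the nest avoids $I$.

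Now delete the vertices of $I$ one at a time. By (ii), the nest of each vertex is intact when its turn comes. Every deletion therefore preserves membership in every problem with insulation constant at most $c$.
\end{proof}

If $G$ is disconnected, we run the algorithm on each component in its own surface, with an arbitrary root if the component has none. The closed disks of the nests avoid the cut graphs. So we may form the connected sum of the surfaces along small disks near the vertices $u$, and all nests remain nests of the resulting embedding of $\G$. The equivalence follows as above.

\section{Optimality of the treewidth bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\gamma:=\lfloor g/2\rfloor$, $\nu:=b+\lceil g/2\rceil$, and $\rho:=\lfloor(c-1)/2\rfloor$. Then $\nu\ge\gamma+1$ and $\rho\ge c/4$.

\medskip\noindent\emph{The base graph.}
We take a connected graph $J$ of maximum degree at most three, with $h\le\gamma+1$ vertices, cycle rank at most $\gamma$, and $\tau:=\tw(J)+1\ge\varepsilon_0(\gamma+1)$, where $\varepsilon_0>0$ is absolute. For $\gamma<4$ a single vertex will do. For $\gamma\ge4$, take a cubic expander on $2\lfloor\gamma/2\rfloor$ vertices. Such graphs exist~\cite{Bol}, and their treewidth is linear in their size~\cite{GM}.

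Let $a:=\lfloor\sqrt{\nu/h}\rfloor\ge1$ and $k:=a\rho$. Replace every vertex of $J$ by a $k\times k$ grid. For every edge of $J$, join a previously unused side of one grid to a previously unused side of the other by an order-preserving perfect matching. Call the result $J'$. Draw the grids in disks and the matchings in bands between the disks. This gives a surface with boundary of Euler characteristic $|V(J)|-|E(J)|\ge1-\gamma$. Capping its boundary shows that $J'$ has Euler genus at most $\gamma$.

\medskip\noindent\emph{Its treewidth.}
Fix a bramble of $J$ of order $\tau$. Consider the connected sets of $J'$ that, for some member $B$ of this bramble, contain more than half of the rows and more than half of the columns of each grid of $B$. Any two such sets intersect or are joined by a matching edge, so they form a bramble.

Let $S\subseteq V(J')$ with $|S|<\tau k/2$. Fewer than $\tau$ grids contain at least $k/2$ vertices of $S$, so some member $B$ avoids all these grids. The rows and columns of the grids of $B$ that miss $S$ together form a member of the new bramble. Hence
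\[\tw(J')+1\ge\frac{\tau k}2\ge\frac{\varepsilon_0}4\,\rho\sqrt{(\gamma+1)\nu}\ge\frac{\varepsilon_0}{32}\,c\sqrt{(g+1)(g+b)}.\]

\medskip\noindent\emph{The rooted graph.}
Partition the grids into $ha^2\le\nu$ subgrids of size $\rho\times\rho$, and mark one vertex in each. Declare as many marked vertices as possible, up to $b$, to be roots. To each of the remaining ones, of which there are at most $\lceil g/2\rceil$, attach a copy of $K_5$ that shares only this vertex with $J'$. If there are fewer than $b$ roots, add pendant roots. This defines $\G$, which satisfies (i). Since $K_5$ embeds in the projective plane, $G$ has Euler genus at most $\gamma+\lceil g/2\rceil=g$.

Every ball of radius $2\rho-1\le c-2$ in $G$ contains a root or a whole copy of $K_5$. Consequently no embedding of $G$, in any surface, has $c$ disjoint nested cycles $C_1,\dots,C_c$ whose outer open disk $\Delta_c$ contains no root. Otherwise the ball of radius $c-2$ around a vertex of $C_1$ would be drawn in $\Delta_c$, and would be planar and free of roots.

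Let $\Pi$ be the class of rooted graphs isomorphic to $\G$. If $v$ is in the interior of a $c$-railed nest of an embedded rooted graph $\G'$, then both $\G'$ and $\G'-v$ contain such cycles. So neither belongs to $\Pi$. Thus $\Pi$ has the insulation property with constant $c$, and (ii) holds.
\end{proof}

\section{Open problems and research directions}

Theorem~\ref{thm:lower} concerns reductions that use nothing but the insulation constant. An individual problem may allow a smaller treewidth. Problems such as topological minor containment, where only some of the vertices deep in a wall are irrelevant, are not covered by Theorem~\ref{thm:main}.

\paragraph{Constructing the decomposition.}
Our treewidth bound is proved with brambles, and the algorithm outputs no tree decomposition. For exponential dynamic programming this costs little, since Korhonen's algorithm~\cite{Kor} finds a decomposition of width $O(k)$ in time $2^{O(k)}n$ when the treewidth is at most $k$. Still, can a branch decomposition of width $O(k)$ be constructed in time $O(n)$ in the setting of Corollary~\ref{cor:gap}?

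\paragraph{Exhaustive deletion.}
Our bound is optimal in the worst case. Can one also guarantee, in linear time and on every instance, that $\G-I$ has no $\alpha c$-railed nest, for an absolute constant $\alpha$? For planar graphs with one root this follows from Theorem~\ref{thm:main}.

\end{document}
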